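# The modular transformation of higher-level Appell functions from one residue calculation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Semikhatov, Taormina and Tipunin on the modular transformations of the level-$\ell$ Appell functions. At level one, the $S$-transformation law says that the residues of one explicit function in a strip sum to zero. Two finite geometric sums then give every level. The proof needs only the residue theorem, the identity theorem and the Gaussian integral. It uses no theta-function identity and no functional equation of the Mordell integral.

## 1. The theorem

Write $e(x)=e^{2\pi i x}$, let $\mathbb H$ be the upper half-plane, and take $\operatorname{Re}\sqrt{-i\tau}>0$. Put
$$
U=\{(\tau,\nu,\mu)\in\mathbb H\times\mathbb C^2:\ \nu+\mu\notin\mathbb Z+\mathbb Z\tau\}.
$$
For a positive integer $\ell$, define
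$$
K_\ell(\tau,\nu,\mu)=\sum_{m\in\mathbb Z}\frac{e^{\pi i\ell m^2\tau+2\pi i\ell m\nu}}{1-e(\nu+\mu+m\tau)},
\qquad
\vartheta(\tau,\nu)=\sum_{m\in\mathbb Z}e^{\pi i m^2\tau+2\pi i m\nu},
$$
$$
\Phi(\tau,\mu)=-\frac{i}{2\sqrt{-i\tau}}-\frac12\int_{\mathbb R}e^{-\pi x^2}\,
\frac{\sinh\!\big(\pi x\sqrt{-i\tau}\,(1+2\mu/\tau)\big)}{\sinh\!\big(\pi x\sqrt{-i\tau}\big)}\,dx .
$$
The function $\Phi$ is a form of the Mordell integral.

**Theorem** (Semikhatov–Taormina–Tipunin [STT, Theorem 1.1]). *For every $\ell\ge1$ and every $(\tau,\nu,\mu)\in U$,*
$$
K_\ell(\tau+1,\nu,\mu)=
\begin{cases}
K_\ell(\tau,\nu+\frac12,\mu-\frac12),&\ell\text{ odd},\\
K_\ell(\tau,\nu,\mu),&\ell\text{ even},
\end{cases}
\tag{T}
$$
*and*
$$
\begin{aligned}
K_\ell\Big(-\frac1\tau,\frac\nu\tau,\frac\mu\tau\Big)
={}&\tau\,e^{\pi i\ell(\nu^2-\mu^2)/\tau}K_\ell(\tau,\nu,\mu)\\
&+\tau\sum_{a=0}^{\ell-1}e^{\frac{\pi i\ell}{\tau}(\nu+\frac a\ell\tau)^2}\,
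\Phi(\ell\tau,\ell\mu-a\tau)\,\vartheta(\ell\tau,\ell\nu+a\tau).
\end{aligned}
\tag{S}
$$

## 2. Earlier proofs and what is new

**The original proof.** In [STT, §2.4], $K_\ell$ is written as an integral of a theta quotient, using Kronecker's identity. The integrand is transformed by the inversion formulas for $\vartheta$ and $\eta$. A second identity [STT, Lemma 2.2] converts the result back into Appell functions, and two period integrals are then evaluated.

**The simplest earlier proof known to me.** The level-one law goes back, in other normalizations, to Lerch and Mordell (see [M2] and [Z1, Chapter 1]). The standard proof is that of Zwegers [Z1, Propositions 1.2–1.5]. It has four stages.

1. Divide the Appell sum by a theta function. Use the zeros of the theta function and an elliptic-function argument to prove a theta-quotient identity for the result.
2. Combine that identity with theta inversion to show that the error in the modular law depends on only one elliptic variable.
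3. Show that this error and the Mordell integral satisfy the same two difference equations.
4. Show that the error is entire, and use Liouville's theorem to prove that the two equations have only one entire solution.

Two elementary identities then reduce level $\ell$ to level one; see Zwegers [Z2] and Alfes–Creutzig [AC, Proposition 6 and Corollary 7].

**Other routes.** At even level, Zwegers [Z1, Proposition 3.3] and Kac–Wakimoto [KW] cancel the poles, expand the error in a basis of theta functions, and then identify its coefficients. Watson [W] treated special cases by expanding the sum into infinitely many integrals and shifting their contours. One can also use nonholomorphic completions of indefinite theta series [Z1, Chapter 2], as in the recent work [CM].

**What is new.** The contribution is a proof in which stages 1–4 are replaced by a single residue calculation. It rests on two observations:

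- The transformed Appell function, multiplied by a Gaussian, is an antidifference of that Gaussian, up to a constant factor.
- $\Phi$ is the constant that gives a certain periodic function mean zero against the same Gaussian.

The product of the antidifference and the periodic function therefore has integral zero around a strip. Its residues are exactly the terms of (S) for $\ell=1$. There is no unknown error term to identify, so no uniqueness theorem, theta decomposition or Poisson summation is needed. Theta inversion becomes a by-product (Section 4).

**Credit.** Integrating an antidifference around a strip is the classical device of Kronecker and Mordell for Gauss sums [M1]; see [GK, §2] for a modern use. Appell sums serve as kernels in residue calculations for Jacobi forms in [BRZ]. Step 1 below is the usual quasiperiodicity of the Appell function. Step 2 is essentially a calculation in [STT, Appendix A]. The reduction in §3.3 is that of [Z2, AC]. All three are proved here in full.

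I have not found this proof in the literature. However, I have not consulted the original papers of Lerch and Mordell, and cannot exclude a related level-one contour argument there.

## 3. Proof

### 3.1. The law (T) and analyticity

Replacing $\tau$ by $\tau+1$ multiplies the $m$th term of $K_\ell$ by $(-1)^{\ell m^2}=(-1)^{\ell m}$. Replacing $(\nu,\mu)$ by $(\nu+\frac12,\mu-\frac12)$ has the same effect, and the factor is $1$ for even $\ell$. This proves (T).

The series $K_\ell$ converges locally uniformly on $U$, since its numerators have Gaussian decay and its denominators tend to $1$ or $\infty$ as $m\to\pm\infty$. The integrand of $\Phi$ is holomorphic in $(\tau,\mu)$ and locally uniformly $O(e^{-\pi x^2+C|x|})$. Hence both sides of (S) are holomorphic on $U$.

The set $U$ is connected: writing $\nu+\mu=x+y\tau$ with $x,y$ real identifies it with $\mathbb H\times\mathbb C\times(\mathbb R^2\setminus\mathbb Z^2)$.

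### 3.2. The law (S) at level one

A holomorphic function that vanishes on a nonempty open subset of $i\mathbb R\times\mathbb R^2$ has zero Taylor series there. By the identity theorem, we may therefore assume that $\nu,\mu$ are real and
$$
\tau=is^2,\qquad s>0,\qquad -1<\nu<-\mu<0 .
$$
Define
$$
g(w)=e^{\pi i w^2/\tau},\qquad
H(w)=g(w)\,K_1\Big(-\frac1\tau,\frac\nu\tau,-\frac w\tau\Big),\qquad
r(w)=\frac{g(\mu)^{-1}}{1-e(w+\mu)}+\Phi(\tau,\mu).
$$
The function $r$ has period $1$. We shall integrate $Hr$ around the strip $-1\le\operatorname{Re}w\le0$. The line $i\mathbb R$ is oriented upwards.

**Step 1: the difference of $H$ is a multiple of $g$.** By definition,
$$
H(w)=\sum_{n\in\mathbb Z}\frac{c_n\,g(w)}{1-X_n(w)},\qquad
c_n=e^{\pi i(2n\nu-n^2)/\tau},\qquad X_n(w)=e\Big(\frac{\nu-n-w}{\tau}\Big).
$$
Comparing exponents gives
$$
X_{n+1}(w-1)=X_n(w),\qquad c_{n+1}\,g(w-1)=c_n\,g(w)X_n(w).
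$$
So the $(n+1)$st term of $H(w-1)$ is $X_n(w)$ times the $n$th term of $H(w)$. On subtracting, the denominators cancel:
$$
H(w)-H(w-1)=c\,g(w),\qquad c=\sum_{n\in\mathbb Z}c_n .
\tag{1}
$$

**Step 2: $r$ has mean zero against $g$.** The substitution $w=isx-\mu$ gives
$$
\int_{i\mathbb R}\frac{g(w)\,g(\mu)^{-1}}{1-e(w+\mu)}\,dw
=is\int_{\mathbb R-i\mu/s}e^{-\pi x^2}\,\frac{e^{\pi sx(1+2\mu/\tau)}}{2\sinh(\pi sx)}\,dx .
$$
The integrand on the right has its poles at $i\mathbb Z/s$. Since $0<\mu<1$, we may move the path up to the real axis, indented below $0$ by a small semicircle.

As the semicircle shrinks, it contributes $\pi i$ times the residue $1/(2\pi s)$. On the rest of the path, only the even part of the integrand contributes. The right side therefore equals
$$
is\left(\frac{i}{2s}+\frac12\int_{\mathbb R}e^{-\pi x^2}\,
\frac{\sinh\big(\pi sx(1+2\mu/\tau)\big)}{\sinh(\pi sx)}\,dx\right)=-is\,\Phi(\tau,\mu).
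$$
The Gaussian integral gives $\int_{i\mathbb R}g(w)\,dw=is$. Hence
$$
\int_{i\mathbb R}g(w)\,r(w)\,dw=0 .
\tag{2}
$$

**Step 3: the residues.** Integrate $Hr$ counterclockwise around the rectangle
$$
-1\le\operatorname{Re}w\le0,\qquad |\operatorname{Im}w|\le(N+\tfrac12)s^2,\qquad N\in\mathbb N .
$$
The poles of $H$ lie in $\nu+\mathbb Z+\mathbb Z\tau$ and those of $r$ in $-\mu+\mathbb Z$, so none is on the contour. The function $H/g$ has period $\tau$, and $r$ is bounded for large $|\operatorname{Im}w|$. Both are therefore bounded on the contours, uniformly in $N$.

Since $|g(x+iy)|=e^{\pi(x^2-y^2)/s^2}$, the integrals over the horizontal sides tend to zero as $N\to\infty$. By the periodicity of $r$, then (1) and (2), the two vertical sides together tend to
$$
\int_{i\mathbb R}\big(H(w)-H(w-1)\big)\,r(w)\,dw=c\int_{i\mathbb R}g(w)\,r(w)\,dw=0 .
$$
Thus the residues of $Hr$ in the strip sum to zero. The poles are of two kinds.

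- At $w=-\mu$, the function $r$ has a simple pole with residue $-g(\mu)^{-1}/(2\pi i)$. As $g$ is even,
$$
2\pi i\operatorname*{Res}_{w=-\mu}Hr=-K_1\Big(-\frac1\tau,\frac\nu\tau,\frac\mu\tau\Big).
$$
- At $w=\nu+m\tau$, $m\in\mathbb Z$, the term $n=0$ of $H$ has a simple pole. Its denominator $1-X_0(w)$ has derivative $2\pi i/\tau$ there, so
$$
2\pi i\operatorname*{Res}_{w=\nu+m\tau}Hr=\tau\,g(\nu+m\tau)\,r(\nu+m\tau).
$$

Since $g(\nu+m\tau)=g(\nu)\,e^{\pi i m^2\tau+2\pi i m\nu}$, the vanishing of the sum says that
$$
K_1\Big(-\frac1\tau,\frac\nu\tau,\frac\mu\tau\Big)
=\tau\,e^{\pi i(\nu^2-\mu^2)/\tau}K_1(\tau,\nu,\mu)
+\tau\,e^{\pi i\nu^2/\tau}\,\Phi(\tau,\mu)\,\vartheta(\tau,\nu).
\tag{3}
$$
This is (S) for $\ell=1$. By the identity theorem it holds on all of $U$.

### 3.3. The law (S) at every level

By continuity we may assume $\ell(\nu+\mu)\notin\mathbb Z+\mathbb Z\tau$, so that every term below is finite. Put $\nu_a=\ell\nu+a\tau$ and $\mu_a=\ell\mu-a\tau$. Then
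$$
K_\ell(\tau,\nu,\mu)=\frac1\ell\sum_{a=0}^{\ell-1}K_1\Big(\frac\tau\ell,\ \nu+\frac a\ell,\ \mu-\frac a\ell\Big),
\tag{4}
$$
$$
K_\ell(\tau,\nu,\mu)=\sum_{a=0}^{\ell-1}e\big(a(\nu+\mu)\big)\,K_1(\ell\tau,\nu_a,\mu_a).
\tag{5}
$$
In (4), the $m$th term of $K_1$ depends on $a$ only through the factor $e(am/\ell)$. Averaging over $a$ keeps the terms with $\ell\mid m$, and these are the terms of $K_\ell$. For (5), apply $\frac1{1-Y}=\sum_{a=0}^{\ell-1}\frac{Y^a}{1-Y^\ell}$ with $Y=e(\nu+\mu+m\tau)$ to each term of $K_\ell$.

Now use (4) at $(-1/\tau,\nu/\tau,\mu/\tau)$, and then (3) at $(\ell\tau,\nu_a,\mu_a)$:
$$
\begin{aligned}
K_\ell\Big(-\frac1\tau,\frac\nu\tau,\frac\mu\tau\Big)
&=\frac1\ell\sum_{a=0}^{\ell-1}K_1\Big(-\frac1{\ell\tau},\frac{\nu_a}{\ell\tau},\frac{\mu_a}{\ell\tau}\Big)\\
&=\tau\sum_{a=0}^{\ell-1}e^{\pi i(\nu_a^2-\mu_a^2)/(\ell\tau)}K_1(\ell\tau,\nu_a,\mu_a)
+\tau\sum_{a=0}^{\ell-1}e^{\pi i\nu_a^2/(\ell\tau)}\,\Phi(\ell\tau,\mu_a)\,\vartheta(\ell\tau,\nu_a).
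\end{aligned}
$$
The second sum is the sum in (S). In the first,
$$
\frac{\nu_a^2-\mu_a^2}{\ell\tau}=\frac{\ell(\nu^2-\mu^2)}{\tau}+2a(\nu+\mu),
$$
so by (5) it contributes $\tau\,e^{\pi i\ell(\nu^2-\mu^2)/\tau}K_\ell(\tau,\nu,\mu)$. This proves (S). $\qquad\blacksquare$

## 4. A by-product: theta inversion

The constant in (1) is $c=\vartheta(-1/\tau,\nu/\tau)$. Its value played no role in the proof, because it was multiplied by zero.

Now repeat Step 3 with $r$ replaced by $1$. The boundary integral tends to $is\,c$, and the residues contribute $\tau\,g(\nu)\,\vartheta(\tau,\nu)$. Since $\tau=is^2$, analytic continuation gives
$$
\vartheta\Big(-\frac1\tau,\frac\nu\tau\Big)=\sqrt{-i\tau}\;e^{\pi i\nu^2/\tau}\,\vartheta(\tau,\nu).
$$
This is Jacobi's inversion formula, which the proofs in [STT] and [Z1, Chapter 1] take as an input. The Appell law (3) is the same calculation with one more pole.

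## References

[AC] C. Alfes and T. Creutzig, *The mock modular data of a family of superalgebras*, arXiv:1205.1518.

[BRZ] K. Bringmann, L. Rolen and S. Zwegers, *On the Fourier coefficients of negative index meromorphic Jacobi forms*, Res. Math. Sci. 3 (2016).

[CM] A. Chattopadhyaya and J. Manschot, *Appell functions for general lattices*, arXiv:2510.10204; *Iterated integrals for generalized Appell functions*, arXiv:2609.26438.

[GK] S. Garoufalidis and R. Kashaev, *Evaluation of state integrals at rational points*, arXiv:1411.6062.

[KW] V. G. Kac and M. Wakimoto, *Representations of affine superalgebras and mock theta functions*, arXiv:1308.1261.

[M1] L. J. Mordell, *On a simple summation of the series $\sum_{s=0}^{n-1}e^{2s^2\pi i/n}$*, Messenger of Math. 48 (1918), 54–56.

[M2] L. J. Mordell, *The definite integral $\int_{-\infty}^{\infty}\frac{e^{ax^2+bx}}{e^{cx}+d}\,dx$ and the analytic theory of numbers*, Acta Math. 61 (1933), 323–360.

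[STT] A. M. Semikhatov, A. Taormina and I. Yu. Tipunin, *Higher-level Appell functions, modular transformations, and characters*, Comm. Math. Phys. 255 (2005), 469–512; arXiv:math/0311314.

[W] G. N. Watson, *The final problem: an account of the mock theta functions*, J. London Math. Soc. 11 (1936), 55–80.

[Z1] S. Zwegers, *Mock Theta Functions*, thesis, Utrecht, 2002; arXiv:0807.4834.

[Z2] S. Zwegers, *Multivariable Appell functions and nonholomorphic Jacobi forms*, Res. Math. Sci. 6 (2019).
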